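\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathsf R}
\newcommand{\Lh}{\mathsf L}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}

\title{Simple exclusion process with free boundaries:\\
Fick's law and its breakdown at the maximal current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one dimensional exclusion process with jump rates $1$ to the right and $1-\ga$ to the left, in which the rightmost particle and the leftmost hole are each killed at rate $J$. We prove that it has a stationary state if and only if $\delta=J-\ga/4>0$, and we find the limit of this state as $\delta\to0$, for arbitrary $\ga\in[0,1]$. Fick's law holds exactly when $\delta\gg\ga^3$. Otherwise the size of the system stays random in the limit and has an explicit law, which for fixed $\ga>0$ is a Gamma law of shape $5/2$. At $\delta=0$ the process is transient and its size converges to a Bessel process of dimension $5/2$.

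\medskip\noindent
\textbf{Keywords} Exclusion process $\cdot$ Free boundaries $\cdot$ Fick's law $\cdot$ Stochastic inequalities $\cdot$ Bessel process
\end{abstract}

\section{Introduction}

There are two ways to drive a stationary current through a one dimensional system. One can fix the size of the system and the densities at its ends, and measure the current. Or one can fix the current and let the system choose its size. Fick's law predicts the same relation between size and current in both cases.

De Masi, Ferrari and Presutti \cite{DFP} introduced a particle model of the second kind, based on symmetric exclusion. They proved a hydrodynamic limit and showed that the \emph{mean} stationary size agrees with Fick's law. They left open whether the invariant measure concentrates on the stationary solution of the macroscopic free boundary problem. Here we answer this question in the presence of an external field of arbitrary strength. The answer is positive for weak fields. For stronger fields it is negative, and we identify what takes the place of Fick's law.

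Consider the configurations $\eta\in\{0,1\}^\Z$ that have a rightmost particle, at $\R$, and a leftmost hole, at $\Lh$. Fix $\ga\in[0,1]$ and $J>0$. Particles jump to empty neighboring sites, at rate $1$ to the right and at rate $q=1-\ga$ to the left. At rate $J$ the site $\R$ is emptied, and independently at rate $J$ the site $\Lh$ is filled. The model of \cite{DFP} is the case $\ga=0$, run at half speed. The size of the system and its deviation from density $1/2$ are
\[
\ell(\eta)=\R-\Lh+1,\qquad
\dev(\eta)=\max_{\Lh\le x\le y\le\R}\Big|\sum_{z=x}^y\big(\eta(z)-\tfrac12\big)\Big|.
\]
Both vanish for the Heaviside configuration $\mathbf 1\{x<0\}$. The \emph{process seen from the median} is obtained by translating $\eta_t$ so that the number of particles in $[0,\infty)$ equals the number of holes in $(-\infty,0)$. It is an irreducible Markov chain on a countable set.

\begin{theorem}\label{t1}
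The process seen from the median is positive recurrent if $J>\ga/4$ and transient if $J\le\ga/4$.
\end{theorem}

Let $\delta=J-\ga/4>0$ and call $\mu_{\ga,J}$ the invariant measure. With a field, Fick's law leads to the stationary free boundary problem
\begin{equation}\label{fbp}
-\bar\rho'+\ga\bar\rho(1-\bar\rho)=J\ \text{ in }\big(-\tfrac{\ell^*}2,\tfrac{\ell^*}2\big),\qquad
\bar\rho\big(-\tfrac{\ell^*}2\big)=1,\quad \bar\rho\big(\tfrac{\ell^*}2\big)=0 .
\end{equation}
We extend $\bar\rho$ by $1$ to the left and by $0$ to the right. The unknown length is
\begin{equation}\label{lstar}
\ell^*=\ell^*(J)=\int_0^1\frac{d\rho}{\delta+\ga(\rho-\frac12)^2}.
\end{equation}
The next theorem, which is our main result, covers every way in which $\delta$ can tend to zero, up to subsequences.

\begin{theorem}\label{t2}
Let $(\ga,J)$ run along a sequence with $\delta>0$ and $\delta\to0$, and let $\eta$ have law $\mu_{\ga,J}$.

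\smallskip
{\rm(a)} If $\ga^3/\delta\to0$, then $\ell(\eta)/\ell^*\to1$ in $L^1$ and
\[
\frac1{\ell^*}\sup_{x<y}\Big|\sum_{z=x}^{y-1}\eta(z)-\int_x^y\bar\rho(r)\,dr\Big|\to0\quad\text{in probability.}
\]

{\rm(b)} If $\delta/\ga^3\to g\in[0,\infty)$, then $4\delta\,\ell(\eta)/\ga$ converges in law, together with its mean, to the distribution on $(0,\infty)$ with density proportional to
\begin{equation}\label{gig}
x^{3/2}\exp\Big(-x-\frac{16\pi^2g}{x}\Big).
\end{equation}
Moreover $\delta\dev(\eta)/\ga\to0$ in probability.
\end{theorem}

The case $\ga=0$ of (a) answers the question of \cite{DFP}. For fixed $\ga>0$ we are in case (b) with $g=0$. The limit is then a Gamma law of shape $5/2$ and
\[
\mu_{\ga,J}[\ell]\sim\frac{5\ga}{8\delta},\qquad\text{whereas}\qquad \ell^*\sim\frac{\pi}{\sqrt{\ga\delta}} .
\]
So Fick's law gives the wrong order of magnitude, and no deterministic law can replace it.

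The randomness has a dynamical origin. Let $\ga$, $J$ and a time unit $T$ depend on $N\to\infty$. Assume that $\ga\ge N^{-1+a}$ for some $a>0$ and that
\begin{equation}\label{scal}
\frac{\ga T}{N^2}\to\sigma,\qquad \frac{T}{\ga N^3}\to\kappa,\qquad \frac{(4J-\ga)T}{N}\to\beta,
\end{equation}
where the three limits are finite and $\sigma+\kappa>0$. With $W$ a standard Brownian motion, let $X^x$ solve
\begin{equation}\label{sde}
dX=\sqrt{2\sigma}\,dW+\big(f(X)-\beta\big)dt,\qquad X_0=x>0,\qquad
f(x)=\frac{3\sigma}{2x}+\frac{4\pi^2\kappa}{x^2}.
\end{equation}
The solution never reaches $0$; for $\sigma>0$ this follows by comparison with a Bessel process with constant drift. Since $f$ decreases, $|X^x_t-X^{x'}_t|\le|x-x'|$, and we define $X^0=\lim_{x\downarrow0}X^x$.

\begin{theorem}\label{t3}
Under these assumptions, start the process from the Heaviside configuration. Then $\ell(\eta_{Tt})/N$ converges in law to $X^0_t$ and $\dev(\eta_{Tt})/N$ converges to $0$, uniformly on bounded time intervals. In particular, if $\ga>0$ is fixed and $J=\ga/4$, then $\ell(\eta_{N^2t})/(N\sqrt{2\ga})$ converges to a Bessel process of dimension $5/2$ started at $0$.
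\end{theorem}

The mechanism is the following. Between a full and an empty reservoir at a \emph{fixed} distance $n$, the exclusion process carries a current
\begin{equation}\label{Delta}
J_n\approx\frac\ga4+\Delta(n),\qquad \Delta(n):=\frac{3\ga}{8n}+\frac{\pi^2}{\ga n^2}.
\end{equation}
The second term of $\Delta$ is the one predicted by \eqref{lstar}. The first is a finite size correction due to fluctuations. The free boundaries move apart at speed $4J_\ell$, and on average each killing brings them closer by $2$. Near the maximal current $\ga/4$ the correction in \eqref{Delta} is as important as the Poisson noise of the killings, and together they give \eqref{sde}. To prove this we squeeze the process between two systems of fixed size whose lengths are updated at regular times. No estimate on mixing times is needed.

The interface representation, its monotonicity and the device of performing killings in advance come from \cite{DFP}. Current reservoirs were introduced in \cite{DPTV}. Hydrodynamic limits for related free boundary models are treated in \cite{Atar,CDGP}. In \cite{CDGP2} the total mass of a system of independent particles between current reservoirs is shown to converge, on a long time scale, to a reflected Brownian motion. In these works the particles are not driven by a field strong enough to saturate the current.

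For systems of fixed size we use the matrix product solution of \cite{DEHP} and its analysis by orthogonal polynomials \cite{BECE,Sas}. For fixed $\ga$ the asymptotics \eqref{Delta} follows from those formulas, and corrections of this kind are a known feature of KPZ growth \cite{KM}. Closely related integrals appear for the open KPZ equation \cite{BLD,Wat}. We include a proof of \eqref{Delta} because we need it uniformly in $\ga$. Another exclusion process of varying length, the exclusive queueing process, has a matrix product invariant measure \cite{Ar}; its dynamics at the maximal current has been studied by simulation \cite{AS}. We know of no such formula for $\mu_{\ga,J}$, and of no earlier results on the present model with $\ga>0$.

Section \ref{s2} sets up the interface process and the basic inequalities. Section \ref{s3} studies the system of fixed size. Theorem \ref{t3} is proved in Section \ref{s4}. In Section \ref{s5} we prove Theorem \ref{t1}, and Theorem \ref{t2} except for very small fields, which are treated in Section \ref{s6}. Section \ref{s7} collects the conclusions.

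\section{The interface process}\label{s2}

\paragraph{The interfaces.}
We follow \cite[Section 4]{DFP}. An \emph{interface} is a real function $\xi$ on an interval of $\Z$ with increments $\pm1$. It encodes the configuration $\eta(x)=\frac12(1+\xi(x)-\xi(x+1))$. We write $\osc\xi=\max\xi-\min\xi$.

At each site $x$ place independent Poisson processes of up-arrows, of rate $1$, and of down-arrows, of rate $q$. They replace $\xi(x)$ by
\[
\min\{\xi(x-1),\xi(x+1)\}+1,\qquad\text{respectively}\qquad \max\{\xi(x-1),\xi(x+1)\}-1 .
\]
These maps preserve the pointwise order and commute with the addition of real constants. Under them $\eta$ performs the exclusion process without killings, and we call this the \emph{exclusion evolution}.

Let $A$ and $B$ be Poisson processes of rate $J$, independent of each other and of the arrows. Define the moving cone
\[
V_t(x)=\max\{-x+2A_t,\;x+2B_t\}=S_t+|x-M_t|,\qquad S=A+B,\quad M=A-B .
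\]
The \emph{free boundary interface} $\xi_t$ starts from an interface equal to $|x|$ for large $|x|$. It follows the arrows, and at each jump of $A$ or $B$ it is replaced by its maximum with $V_t$. Then
\begin{equation}\label{height}
\xi_t(x)=x+2B_t+2\sum_{y\ge x}\eta_t(y)=-x+2A_t+2\sum_{y<x}(1-\eta_t(y)),
\end{equation}
and $\eta_t$ is the process of the Introduction: jumps of $B$ kill the rightmost particle and jumps of $A$ the leftmost hole. By \eqref{height}, $\xi_t\ge V_t$, with strict inequality exactly for $\Lh_t<x\le\R_t$. The process seen from the median corresponds to
\[
\tilde\xi_t(x)=\xi_t(M_t+x)-S_t .
\]

\paragraph{Measures of size.}
Set
\[
U=\tilde\xi(0),\qquad \ell^-=2\min\tilde\xi,\qquad \ell^+=2\max_{\Lh\le x\le\R+1}(\xi(x)-S).
\]
These and $\ell$ are increasing functions of $\tilde\xi$. Since $\ell=\xi(\Lh)+\xi(\R+1)-2S$, we have
\begin{equation}\label{sizes}
\ell^-\le\ell\le\ell^+,\qquad \ell^+-\ell^-=4\dev,\qquad U\le\ell .
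\end{equation}

\begin{lemma}\label{mono}
The process $(\tilde\xi_t)$ is stochastically increasing in the initial interface and in $\ga$, and decreasing in $J$. If $\tilde\xi_0(x)=|x|$, then $\tilde\xi_t$ is stochastically increasing in $t$.
\end{lemma}

\begin{proof}
A killing acts by $\tilde\xi\mapsto\max\{\tilde\xi(\cdot\pm1)-1,|\cdot|\}$. So all moves preserve the order, and both killings and down-arrows lower $\tilde\xi$. The interface $|x|$ is the minimal state.
\end{proof}

\paragraph{The boundaries.}
The next lemma turns a bound on heights into a bound on $\Lh$ and $\R$.

\begin{lemma}\label{bdry}
Condition on $A$, $B$ and on the arrows up to time $t-s$. Suppose that $x_1\le M_t\le x_2$ and that $\xi_{t-s}\le V_t$ outside $(x_1,x_2)$. Then for all $u\ge0$, except with probability $C\sqrt{1+s}\,e^{-u}$,
\[
[\Lh_t,\R_t+1]\subset[x_1-d,\,x_2+d],\qquad d=C\ga s+u\sqrt{1+s}.
\]
\end{lemma}

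\begin{proof}
Run the exclusion evolution from $\max\{\xi_{t-s},V_t\}$ during $[t-s,t]$. It stays above $V_t$, hence above $\xi$. By \eqref{height} its rightmost particle at time $t$ is not to the left of $\R_t$. Initially all its particles are to the left of $x_2$. The mean current across $(y,y+1)$ is
\begin{equation}\label{cur}
q\big(\eta(y)-\eta(y+1)\big)+\ga\,\eta(y)\big(1-\eta(y+1)\big).
\end{equation}
Hence, for $0<\theta\le1$, the drift of $\Phi=\sum_ye^{\theta(y-x_2)}\eta(y)$ is at most $C(\theta^2+\ga\theta)\Phi$, while initially $\Phi\le C/\theta$. Take $\theta=(1+s)^{-1/2}$ and use Markov's inequality. The bound on $\Lh_t$ is symmetric.
\end{proof}

\paragraph{The barriers.}
The \emph{open interface} $h_t$ on an interval $I=[x_0,x_0+n]$ follows the arrows at interior sites. At an endpoint it ignores the down-arrows, and an up-arrow sets its height to that of the neighboring site plus $1$. Its increments form the exclusion process on $n$ sites in which the first site is filled at rate $1$ and the last is emptied at rate $1$. This evolution also preserves order and commutes with constants. In particular, two open interfaces using the same arrows satisfy
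\begin{equation}\label{couple}
\big|(h_t-h_0)-(h'_t-h'_0)\big|\le\osc h_0+\osc h_0'.
\end{equation}

\begin{lemma}\label{barrier}
Let $\xi_t$ and $h_t$ use the same arrows, and let $t_0>0$.

{\rm(i)} If $\xi_0\le h_0$ on $I$ and $V_t\le h_t$ on $I$ for $t\le t_0$, then $\xi_t\le h_t$ on $I$ for $t\le t_0$. The same holds, with no condition on the cone, if $\xi_t$ is replaced by an open interface on a larger interval.

{\rm(ii)} If $h_0\le\xi_0$ on $I$ and $h_t\le V_t$ at the endpoints of $I$ for $t\le t_0$, then $h_t\le\xi_t$ on $I$ for $t\le t_0$.
\end{lemma}

\begin{proof}
Interior arrows preserve the order. In (i), an up-arrow at $x_0$ leaves $\xi(x_0)\le\xi(x_0+1)+1\le h(x_0+1)+1=h(x_0)$, and a down-arrow does not raise $\xi$. The other endpoint is similar, and the cone cannot lift $\xi$ above $h$. In (ii) the order holds at the endpoints because $\xi_t\ge V_t$, and the cone only raises $\xi$.
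\end{proof}

\section{The open system}\label{s3}

In this section $I=[0,n]$, $a\in(0,\frac15]$ is fixed and $n^{-1+a}\le\ga\le1$. With $\Delta$ as in \eqref{Delta}, put $T(n)=n/\Delta(n)$. Then
\begin{equation}\label{Tn}
T(n)\le3n^2/\ga,\qquad \Delta(n)\le C\ga n^{-2a}.
\end{equation}
An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $k$, its complement has probability at most $C_kn^{-k}$. Constants and $o(1)$ terms are uniform in $\ga$ and in the initial data. Later we use the same terminology with $N$ in place of $n$.

\subsection{Results}

Let $\nu_n$ be the invariant measure of the open system and $J_n$ its stationary current.

\begin{proposition}\label{stat}
$J_n=\ga/4+(1+o(1))\Delta(n)$, and $\nu_n(\eta)\le2^{-n}\exp(Cn^{1-a})$ for every $\eta$.
\end{proposition}

The second result says that the open interface grows at speed $2J_n$, and that after a short time it remembers only the minimum of its initial height.

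\begin{proposition}\label{growth}
Let $\vep=a/14$. For any $h_0$, w.o.p., for all $x\in I$ and $t\le T(n)$,
\begin{gather}
\min h_0-n^{1-\vep}\le h_t(x)-2J_nt\le\max h_0+n^{1-\vep},\label{g1}\\
h_t(x)-2J_nt\le\min h_0+n^{1-\vep}\qquad\text{if }t\ge n^{-a}T(n).\label{g2}
\end{gather}
\end{proposition}

\subsection{The invariant measure}

\begin{proof}[Proof of Proposition \ref{stat}]
We use the matrix product theorem \cite{DEHP,Sas}. Let $D,E$ be bounded operators and $e$ a unit vector with $DE-qED=D+E$ and $De=E^*e=e$. Suppose that $Z_n=\langle e,(D+E)^ne\rangle>0$ for all $n$. Then
\[
\nu_n(\eta)=\frac1{Z_n}\Big\langle e,\prod_{i=1}^n\big(\eta_iD+(1-\eta_i)E\big)e\Big\rangle,\qquad J_n=\frac{Z_{n-1}}{Z_n}.
\]
On $\ell^2(\{0,1,\dots\})$ take $e=e_0$ and $E=D^*$, where the only nonzero entries of $D$ are
\[
D_{kk}=r_k,\qquad D_{k,k+1}=\sqrt{r_kr_{k+1}},\qquad r_k=(1-q^{k+1})/\ga .
\]
The relations follow from $r_k-qr_{k-1}=1$, with $r_{-1}=0$. Since $\|D\|\le2/\ga$,
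\begin{equation}\label{pointw}
\nu_n(\eta)\le2^{-n}/z_n,\qquad z_n:=(\ga/4)^nZ_n .
\end{equation}

The Jacobi matrix $\ga(D+E)-2$ has diagonal entries $-2q^{k+1}$ and squared off-diagonal entries $(1-q^{k+1})(1-q^{k+2})$. These are the recurrence coefficients of the Al-Salam--Chihara polynomials in the variable $2\cos\theta$, with both parameters equal to $-q$. Their orthogonality measure \cite[Section 14.8]{KLS} gives
\[
z_n=\int_0^\pi\cos^{2n}(\theta/2)\,w(\theta)\,d\theta,\qquad
w(\theta)=\frac{(q;q)_\infty(q^2;q)_\infty}{2\pi}\,\frac{|(e^{2i\theta};q)_\infty|^2}{|(-qe^{i\theta};q)_\infty|^4},
\]
where $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$. As $-\sum_{k\ge1}\log(1-q^k)\le C/\ga$, the ratio $w(\theta)/\sin^2\theta$ lies between $e^{-C/\ga}$ and $e^{C/\ga}$. Therefore $z_n\ge n^{-3/2}e^{-C/\ga}$, and \eqref{pointw} gives the bound on $\nu_n$.

\emph{The weight near the origin.} We claim that, for some $b=2\pi/\ga+O(1)$,
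\begin{equation}\label{wlog}
\Big|\frac d{d\theta}\log\frac{w(\theta)}{\theta\sinh(b\theta)}\Big|\le\frac{C\theta}\ga,\qquad 0<\theta\le1 .
\end{equation}
For $q\le1/2$ take $b=2\pi/\ga$. The ratio in \eqref{wlog} is then even, positive and smooth, uniformly in $q$. For $q=e^{-2\lambda}>1/2$ take $b=\pi/\lambda$. Jacobi's imaginary transformation of $\vartheta_1$ \cite[Section 21.51]{WW} reads
\[
\sin z\,|(qe^{2iz};q)_\infty|^2=c_q\,e^{-z^2/\lambda}\sinh(bz)\prod_{k\ge1}\big(1-e^{-2b(k\pi-z)}\big)\big(1-e^{-2b(k\pi+z)}\big).
\]
Use it with $z=\theta$ in the numerator of $w$ and with $z=(\pi-\theta)/2$ in the denominator. This gives
\[
w(\theta)=c_q'\sin\theta\,\cos^2(\theta/2)\,e^{-\theta^2/2\lambda}\sinh(b\theta)
\prod_{k\ge1}\prod_\pm\frac{1-e^{-2b(k\pi\pm\theta)}}{\big(1-e^{-b((2k-1)\pi\pm\theta)}\big)^2}.
\]
The logarithm of the product is even, and on $[-1,1]$ its second derivative is $O(b^2e^{-cb})=O(1)$. This proves \eqref{wlog}.

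\emph{The current.} Let $\langle\cdot\rangle$ be the average with respect to $\cos^{2n}(\theta/2)w(\theta)\,d\theta/z_n$. Then
\[
J_n=\frac{\ga z_{n-1}}{4z_n}=\frac\ga4\big(1+\langle\tan^2(\theta/2)\rangle\big).
\]
Fix a small $\theta_0$. Since $1/\ga=o(n)$, the region $\theta>\theta_0$ contributes $O(e^{-cn})$. On $[0,\theta_0]$ the density is proportional to $\theta\sinh(b\theta)e^{-F(\theta)}$, where by \eqref{wlog}
\[
F'(\theta)=\tfrac12n\theta\big(1+O(\theta_0^2)+o(1)\big).
\]
By monotonicity of likelihood ratios, the mean of $\theta^2$ on $[0,\theta_0]$ lies between its values for two densities proportional to $\theta\sinh(b\theta)e^{-n'\theta^2/4}$, both with $n'=n(1+O(\theta_0^2)+o(1))$. On $[0,\infty)$ such a density is that of the modulus of a Gaussian vector in $\mathbb R^3$, with covariance $2/n'$ times the identity and mean of modulus $2b/n'=o(1)$. Its second moment is $6/n'+4b^2/n'^2$, and the restriction to $[0,\theta_0]$ changes it by $O(e^{-cn})$. Letting $\theta_0\to0$ we get
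\[
\langle\tan^2(\theta/2)\rangle=(1+o(1))\Big(\frac3{2n}+\frac{b^2}{n^2}\Big),
\]
which is the claim.
\end{proof}

\subsection{The growth of the interface}

\begin{lemma}\label{statgrowth}
Let $g_t$ be an open interface with $g_0(n)=0$ whose initial increments have law $\nu_n$. Then w.o.p.\ $|g_t(x)-2J_nt|\le n^{1-a/13}$ for all $x\in I$ and $t\le T(n)$.
\end{lemma}

\begin{proof}
Put $u=n^{1-a/3}$, $v=n^{1-a/6}$ and $G_t=g_t(n)-\ga t/2$.

\emph{Flatness.} By Proposition \ref{stat} and Hoeffding's inequality,
\[
\nu_n(\osc>u-2)\le Cn^2\exp\big(Cn^{1-a}-cu^2/n\big),
\]
which decays faster than any power of $n$. Arrows arrive at total rate at most $2(n+1)$, and each changes the oscillation by at most $2$. By stationarity, w.o.p.
\begin{equation}\label{flat}
\osc g_t\le u\qquad\text{for all }t\le n^4 .
\end{equation}

\emph{Lower bound.} We use an exponential identity of the type found in \cite{EJS,Rains} for last passage percolation and in \cite{LS} for exclusion. Let $\rho=\frac12(1+n^{-2/3})$. Define $h'_t$ like the open interface, except at the endpoints. There it accepts each up-arrow with probability $\rho$. It also accepts each down-arrow with probability $1-\rho$, and then moves to the neighboring height minus $1$. If $h'$ starts below an open interface, it stays below.

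Start the increments of $h'$ from the Bernoulli measure of density $\rho$, and let $Q_t=\frac12(h'_t(n)-h'_0(n))$ be the net number of particles that have left through the last site. With $e^\theta=\rho^2/(1-\rho)^2$ we claim that
\begin{equation}\label{ejs}
E\,e^{-\theta Q_t}=e^{-\ga(2\rho-1)t}.
\end{equation}
The last site is emptied at rate $\rho$ and filled at rate $q(1-\rho)$. If these rates were $1-\rho$ and $q\rho$, the Bernoulli measure would be invariant. With the latter rates, the net flow of probability due to the last site, divided by the Bernoulli weight, is $\ga\rho$ when the site is empty and $-\ga(1-\rho)$ when it is occupied. With the true rates, and with exits and entries weighted by $e^{-\theta}$ and $e^{\theta}$, these numbers become $\ga(1-\rho)$ and $-\ga\rho$. In both cases the difference is $-\ga(2\rho-1)$. So the Bernoulli measure is a left eigenvector of the tilted generator with this eigenvalue, which proves \eqref{ejs}.

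Now $\theta=4n^{-2/3}+O(n^{-2})$, and $\ga t\le3n^2$ for $t\le T(n)$. By \eqref{ejs} and Markov's inequality, $Q_t\ge\ga t/4-n^{3/4}$ w.o.p. Also $\osc h_0'\le n^{3/4}$ w.o.p. We place a copy of $h'$ just below $g$ at each integer time and use \eqref{flat}. Since w.o.p.\ $G$ varies by less than $u$ in every unit time interval, we find that w.o.p.
\begin{equation}\label{low}
G_t-G_s\ge-Cu\qquad\text{for all }0\le s\le t\le T(n).
\end{equation}

\emph{Upper bound.} Let $t_*=v/\Delta(n)$ and $G^*=\sup_{t\le t_*}(G_t-G_0)$. By \eqref{low}, $G^*\le G_{t_*}-G_0+Cu$ w.o.p. Both sides are bounded by $Cu+t_*$ plus twice the number of arrows at $n$, so the exceptional event contributes $o(1)$ to their means. Thus for large $n$
\[
EG^*\le2(J_n-\ga/4)t_*+Cu+o(1)\le3v,\qquad P(G^*>7v)\le3/7 .
\]
By \eqref{couple} and \eqref{flat}, from any initial interface of oscillation at most $u$ the event $G^*>8v$ has probability at most $1/2$. Apply the strong Markov property each time $G$ has increased by a further $8v$. The jumps of $G$ are at most $2$, and \eqref{flat} holds at these times. Hence
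\begin{equation}\label{up}
G^*\le9v\log^2n\qquad\text{w.o.p.}
\end{equation}

\emph{Conclusion.} Cover $[0,T(n)]$ by $\lceil n^{a/6}\rceil$ blocks of length $t_*$. At the beginning of each block start an independent stationary open interface, driven by the same arrows. Let $\zeta_i$ be the increment of its height at $n$ over the block, minus $\ga t_*/2$. The $\zeta_i$ are i.i.d.\ with mean $2(J_n-\ga/4)t_*$, and $|\zeta_i|\le9v\log^2n$ w.o.p.\ by \eqref{low} and \eqref{up}. Truncating and using Hoeffding's inequality, w.o.p.\ all their partial sums are within $n^{1-a/12}\log^3n$ of their means.

By \eqref{couple} and \eqref{flat}, $\zeta_i$ differs from the increment of $G$ over the block by at most $2u$. These errors add up to $O(n^{1-a/6})$. Inside a block $G$ varies by $O(v\log^2n)$. Finally \eqref{flat} extends the estimate from $x=n$ to all $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
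The difference $h_t-g_t$ stays between $\min h_0-\max g_0$ and $\max h_0-\min g_0$. So Lemma \ref{statgrowth} gives \eqref{g1}, with the smaller error $2n^{1-a/13}$.

For \eqref{g2} let $t_1=n^{1+a/3}/\ga$. By \eqref{Tn}, $t_1\le\min\{n^2,n^{-a}T(n)\}$ for large $n$. We show that w.o.p.
\begin{align}
&\min h_t\le\min h_0+2J_nt+Cn^{1-a/3}\quad\text{for all }t\le t_1,\label{level}\\
&\osc h_t\le Cn^{1-a/6}\quad\text{for some }t\le t_1 .\label{flatten}
\end{align}
Restarting at the first time at which \eqref{flatten} holds, and applying the upper bound just proved, we then obtain \eqref{g2}.

\emph{Proof of \eqref{level}.} Take a subinterval of length $k=\lfloor n^{1-a/3}\rfloor$ containing a minimum point of $h_0$. We have $\ga\ge k^{-1+a/2}$ and
\[
\Delta(k)t_1\le(n/k)^2\Delta(n)t_1\le Cn^{1-a}=o(k).
\]
So we may apply \eqref{g1}, with $a/2$ in place of $a$, to the open interface on the subinterval up to time $t_1$. By Lemma \ref{barrier}(i), $\min h_t\le\min h_0+2J_kt+2k$. Since $J_n\ge\ga/4$ and $(J_k-\ga/4)t_1=o(k)$, \eqref{level} follows.

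\emph{Proof of \eqref{flatten}.} The idea is that an interface which is not flat grows too slowly on average to satisfy \eqref{g1}. Let $m=\lfloor n^{1/5}\rfloor$, and divide the $n$ sites into boxes of $m$ sites, with a remainder of fewer than $m$. Let $Y_j$ be the number of pairs $10$ inside box $j$, and $d_j$ the increment of $h$ across it. Under the uniform measure on $\{0,1\}^n$, the mean of $Y_j$ given the number of particles in the box is $m/4-d_j^2/4m$. Let $\bar Y_j$ be $Y_j$ minus this quantity. By \eqref{cur}, the drift of $\sum_xh_t(x)$ is at most
\begin{equation}\label{drift}
6+\frac{\ga n}2+C\ga n^{4/5}+2\ga\sum_j\bar Y_j-\frac\ga{2m}\sum_jd_j^2 .
\end{equation}

We bound the terms $\bar Y_j$ by a one block estimate, as in \cite[Chapter 5]{KL}. Scalar products refer to the uniform measure. Let $\mathcal L$ be the generator and $\|\psi\|=1$. Let $\mathcal D_j$ be the sum, over the bonds of box $j$, of $\|\psi^{i,i+1}-\psi\|^2$, where $\psi^{i,i+1}$ is $\psi$ with sites $i$ and $i+1$ exchanged. The total flow into a configuration exceeds the flow out of it by a bounded amount, because the bulk terms telescope. Hence
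\[
\langle\psi,\mathcal L\psi\rangle\le C-\tfrac14\textstyle\sum_j\mathcal D_j .
\]
Symmetric exclusion on $m$ sites has spectral gap at least $cm^{-2}$ \cite{Qu}. Let $\psi_j$ be the conditional mean of $\psi$ given the number of particles in box $j$ and the configuration outside it. Then
\[
\langle\bar Y_j,\psi^2\rangle=\langle\bar Y_j,\psi^2-\psi_j^2\rangle\le2m\|\psi-\psi_j\|\le Cm^2\mathcal D_j^{1/2}.
\]
For $F=n^{-4/5}\sum_j\bar Y_j$ this gives $\langle\psi,(\mathcal L+F)\psi\rangle\le C+Cn^{-8/5}m^3n\le C$. By the Feynman--Kac formula, $E\exp\int_0^{t_1}F\,dt\le2^ne^{Ct_1}$ from any initial configuration. Since $t_1\ge n^{1+a/3}$, w.o.p.
\[
\int_0^{t_1}\sum_j\bar Y_j\,dt\le Cn^{4/5}t_1 .
\]

The martingale part of $\sum_xh_t(x)$ has bounded jumps, which occur at rate $O(n)$. At time $t_1\le n^2$ it is therefore at most $n^2$ w.o.p. On the other hand \eqref{g1} gives $h_{t_1}(x)-h_0(x)\ge\ga t_1/2-2n$ for all $x$. Integrating \eqref{drift} and comparing, we get
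\[
\ga\int_0^{t_1}\sum_jd_j^2\,dt\le Cmn^2 .
\]
So at some time $\sum_jd_j^2\le Cmn^{1-a/3}$. By Cauchy--Schwarz, at that time $\osc h\le\sum_j|d_j|+3m\le Cn^{1-a/6}$.
\end{proof}

\section{The diffusion limit}\label{s4}

In this section we assume \eqref{scal}. Then $T$ is of order $T(N)$ and $J\sim\ga/4$. After decreasing $a$, the results of Section \ref{s3} apply to all $n$ of order $N$. For such $n$, Proposition \ref{stat} reads
\begin{equation}\label{Jf}
2J_n=\frac\ga2+\frac N{2T}\big(f(n/N)+o(1)\big).
\end{equation}
We use time blocks of length $\tau=TN^{-\vep/2}$. For $n$ of order $N$, and $N$ large,
\begin{equation}\label{tau}
n^{-a}T(n)\le\tau\le\tfrac12T(n),\qquad n^{1-\vep}=o(N\tau/T),\qquad N=o(\ga\tau).
\end{equation}
Also $J\tau\le CN^{2-\vep/2}$ and $|J-\ga/4|\tau\le CN^{1-\vep/2}$. So w.o.p., for all $s\le t\le s+2\tau$ with $s=O(T)$,
\begin{equation}\label{cone}
\sup_y\big|V_t(y)-V_s(y)-\tfrac\ga2(t-s)\big|+|M_t-M_s|\le N^{1-\vep/5}.
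\end{equation}

For $x>0$ let $X^{N}$ be the solution of
\[
X^N_t=x+\int_0^tf(X^N_s)\,ds+\frac{\ga Tt-2S_{Tt}}N,
\]
defined as long as it is positive. The last term converges in law to $\sqrt{2\sigma}W_t-\beta t$. The solution depends continuously on this term as long as it stays away from $0$. Hence $X^N$ converges in law to $X^x$.

\begin{proposition}\label{sandwich}
Fix $x,t_0,\alpha_0>0$ and $d\ge0$. The following hold with probability tending to one, uniformly in the initial interface.

{\rm(i)} If $\ell^-_0\ge(x-d)N$, then $\ell^-_{Tt}/N\ge X^N_t-d-\alpha_0$ for all $t\le t_0$.

{\rm(ii)} If $2U_0\le xN$, then $\ell^+_{Tt}/N\le X^N_t+\alpha_0$ for all $t\in[\alpha_0,t_0]$.
\end{proposition}

\begin{proof}
If $c$ is small, then $X^N$ stays in $[c,1/c]$ up to time $t_0+1$ with probability close to one. We condition on a realization of $(A,B)$ for which this and \eqref{cone} hold. Fix $\alpha<c/2$. The constants below depend on $c$ and $t_0$ but not on $\alpha$. Write $Y_t=NX^N_{t/T}$ and
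\[
H_t=S_t+\frac{Y_t}2=\frac{Nx}2+\frac{\ga t}2+\frac N2\int_0^{t/T}f(X^N_s)\,ds .
\]
Thus $V_t(y)\le H_t$ exactly when $|y-M_t|\le Y_t/2$. By \eqref{cone}, $Y$ varies by $o(N)$ over times $2\tau$. If $n$ is within $\alpha N+2$ of $Y_s$ and $s\le t\le s+2\tau$, then \eqref{Jf} and \eqref{tau} give
\begin{equation}\label{step}
\big|2J_n(t-s)-(H_t-H_s)\big|+n^{1-\vep}+1\le e:=C\alpha N\tau/T .
\end{equation}
We start one open interface at each time $s=k\tau$. Their intervals and initial data are deterministic, so w.o.p.\ all of them satisfy Proposition \ref{growth}.

\emph{The lower barrier.} We show by induction that $\min\xi_s\ge H_s-e_k$ at $s=k\tau$, where $e_k=dN/2+ke$. Let $I$ be centered at $M_s$, with length $n=2\lceil(Y_s+\alpha N)/2\rceil$. Start $h$ on $I$ at time $s$ from a zigzag with values $H_s-e_k$ and $H_s-e_k-1$. For $s\le t\le s+\tau$, \eqref{g1} gives
\[
h_t\le H_s+\tfrac\ga2(t-s)+o(N).
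\]
At the endpoints of $I$ and outside $I$, \eqref{cone} gives
\[
V_t\ge H_s+\tfrac\ga2(t-s)+\tfrac12\alpha N-o(N).
\]
So Lemma \ref{barrier}(ii) applies. By \eqref{g1} and \eqref{step}, $\xi_t\ge H_t-e_{k+1}$ on $I$. Outside $I$ the same bound follows from $\xi_t\ge V_t$. This completes the induction and shows that $\ell^-_t\ge Y_t-dN-C\alpha N$ for all $t\le t_0T$.

\emph{The upper barrier.} We show by induction that $\xi_s(M_s)\le H_s+ke$ at $s=k\tau$. Let $I$ be centered at $M_s$, with length $n=2\lfloor(Y_s-\alpha N)/2\rfloor$. Start $h$ on $I$ at time $s$ from the wedge $H_s+ke+|y-M_s|$, which lies above $\xi_s$. For $s\le t\le s+2\tau$ we have on $I$
\[
h_t\ge H_s+\tfrac\ga2(t-s)-o(N),\qquad V_t\le H_s+\tfrac\ga2(t-s)-\tfrac12\alpha N+o(N).
\]
So Lemma \ref{barrier}(i) applies. By \eqref{g2} and \eqref{step},
\[
\xi_t\le H_t+(k+1)e\quad\text{on $I$, for }s+\tau\le t\le s+2\tau .
\]
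The interval $I$ contains all $y$ with $|y-M_t|\le Y_t/2-\alpha N$, and in particular $M_{s+\tau}$. This completes the induction. Since interfaces are $1$-Lipschitz, it also gives
\begin{equation}\label{upper}
\xi_t\le\max\{V_t,H_t\}+C_1\alpha N\quad\text{on $\Z$, for }\tau\le t\le t_0T .
\end{equation}

\emph{The boundaries.} Let $s=4C_1\alpha N/\ga$, which is at most $\tau$ by \eqref{tau}, and let $t\ge2\tau$. By \eqref{cone}, $V_t\ge V_{t-s}+C_1\alpha N$. So by \eqref{upper}, $\xi_{t-s}(y)\le V_t(y)$ whenever $|y-M_{t-s}|\ge Y_{t-s}/2$. As $\sqrt s\le CN^{1-a/2}$, Lemma \ref{bdry} shows that w.o.p.
\[
[\Lh_t,\R_t+1]\subset\big\{y:|y-M_t|\le Y_t/2+C\alpha N\big\}.
\]
This holds simultaneously at all integer times. It extends to the other times because the boundaries move outwards only by unit steps, at bounded rate. On the set above $V_t\le H_t+C\alpha N$. Hence \eqref{upper} gives $\ell^+_t\le Y_t+C\alpha N$. Choosing $\alpha$ small concludes the proof.
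\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Proposition \ref{sandwich} with $d=x$. On $[\alpha_0,t_0]$ both $\ell^-_{Tt}/N$ and $\ell^+_{Tt}/N$ are within $x+\alpha_0$ of $X^N_t$. The latter converges in law to $X^x$, which is within $x$ of $X^0$. By Lemma \ref{mono}, $\sup_{t\le\alpha_0}\ell^+_{Tt}$ is stochastically dominated by $\sup_{\alpha_0\le t\le2\alpha_0}\ell^+_{Tt}$. After division by $N$ this is small with high probability when $x$ and $\alpha_0$ are small, because $X^0$ is continuous and starts at $0$. Let $x,\alpha_0\to0$ and use \eqref{sizes}.

For the last assertion take $T=N^2$, so that $\sigma=\ga$ and $\kappa=\beta=0$. Then $X/\sqrt{2\ga}$ has unit diffusion coefficient and drift $3/(4x)$, which is the Bessel process of dimension $5/2$.
\end{proof}

\section{The process as seen from the median}\label{s5}

\subsection{A moment bound}

\begin{lemma}\label{moment}
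Assume \eqref{scal} with $\beta>0$. For large $N$ the process started from the Heaviside configuration satisfies $\sup_tE\ell_t^2\le CN^2$. In particular it is positive recurrent and $\mu_{\ga,J}[\ell^2]\le CN^2$.
\end{lemma}

\begin{proof}
Choose $K$ with $f(K)<\beta/2$ and let $n=2\lceil KN/2\rceil$. Consider the block $[0,\tau]$ and an arbitrary initial interface. Let $h$ be the open interface on $[-n/2,n/2]$ started from $|y|$. Let $\mathcal G$ be the event that $h$ satisfies Proposition \ref{growth} and that \eqref{cone} holds in the block.

On $\mathcal G$, the interface $h_t+\max\{U_0,KN\}$ starts above $\xi_0$ and stays above the cone. By Lemma \ref{barrier}(i) and \eqref{g2},
\begin{equation}\label{lind}
U_\tau\le\max\{U_0,KN\}+\zeta,\qquad \zeta=2J_n\tau+n^{1-\vep}-S_\tau .
\end{equation}
Outside $\mathcal G$ we define $\zeta$ as twice the number of up-arrows at the moving site $M_t$. The inequality in \eqref{lind} remains true, since only these arrows increase $U$. The variable $\zeta$ does not depend on the initial interface. As $\mathcal G$ holds w.o.p., \eqref{Jf} and \eqref{tau} give
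\[
E\zeta\le-cN\frac\tau T,\qquad E\zeta^2\le CN^2\frac\tau T,\qquad E|\zeta|^3\le CN^3\frac\tau T .
\]

Repeat this in each block, centering at the current vertex. We get $U_{k\tau}\le KN+w_k$, where $w_0=0$ and $w_{k+1}=(w_k+\zeta_{k+1})_+$, with i.i.d.\ $\zeta_k$. The $w_k$ are stochastically increasing, so
\[
Ew_k^3\le Ew_{k+1}^3\le E(w_k+\zeta_{k+1})^3+E|\zeta|^3 .
\]
Expanding the cube gives $Ew_k^2\le CN\,Ew_k+CN^2$, hence $Ew_k^2\le CN^2$. By Lemma \ref{mono}, $U_t$ increases in law to a variable $U_\infty$ with $EU_\infty^2\le CN^2$.

Now let $u\ge N$ and $s=u/J$. Suppose that $U_{t-s}\le u$ and that $A$ and $B$ each jump at least $u/2$ times in $[t-s,t]$. Then $\xi_{t-s}\le V_{t-s}+u\le V_t$ everywhere. We have $\ga s\le Cu$ and $s\le Cu^{2-a}$, so Lemma \ref{bdry} with $x_1=x_2=M_t$ gives
\[
P(\ell_t>Cu)\le P(U_\infty>u)+Cu\exp(-cu^{a/2}).
\]
By monotonicity in $t$ this also holds for $t<s$. Integrating proves the moment bound. Positive recurrence follows because the sets $\{\ell\le u\}$ are finite.
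\end{proof}

\subsection{The phase transition}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\ga>0$. With $T=N^2/\ga$ and $J=\frac\ga4(1+\frac1N)$ we have \eqref{scal} with $\sigma=\beta=1$ and $\kappa=0$. By Lemma \ref{moment}, $\sup_tE\ell_t^2<\infty$ for large $N$. By Lemma \ref{mono} this extends to all $J>\ga/4$, and to $\ga=0$. This proves positive recurrence.

By Lemma \ref{mono} it suffices to prove transience for $J=\ga/4$. With $T=N^2/\ga$, the process $X^1$ is a multiple of the Bessel process of dimension $5/2$, whose scale function is $-x^{-1/2}$. It therefore reaches $2$ before $1/2$ with probability $2-\sqrt2>0.55$. Apply Proposition \ref{sandwich}(i) with $x=1$, $d=0$, $\alpha_0$ small and $t_0$ large. We find $k_0$ with the following property: for $k\ge k_0$, from any state with $\ell^-\ge2^k$, the variable $\ell^-$ reaches $2^{k+1}$ before falling to $2^{k-1}$ with probability at least $0.55$.

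The variable $\ell^-$ is even and decreases only by steps of size $2$, so it cannot jump over a level $2^{k-1}$. Thus, above $k_0$, the sequence of dyadic levels it visits dominates a random walk that steps up with probability $0.55$. With positive probability it never falls below $2^{k_0-1}$, and then the Heaviside configuration is never visited.
\end{proof}

\subsection{The stationary size}

\begin{proposition}\label{statlim}
Assume \eqref{scal} with $\beta>0$. Under $\mu_{\ga,J}$, the pair $(\ell^-/N,\ell^+/N)$ converges in law to $(X_\infty,X_\infty)$. If $\sigma>0$, then $X_\infty$ has density proportional to
\[
x^{3/2}\exp\Big(-\frac{\beta x}\sigma-\frac{4\pi^2\kappa}{\sigma x}\Big).
\]
If $\sigma=0$, then $X_\infty=2\pi\sqrt{\kappa/\beta}$.
\end{proposition}

\begin{proof}
The stated law is the invariant law of \eqref{sde}, and $X^x_t$ converges to it as $t\to\infty$ for every $x>0$. Start the particle process from $\mu_{\ga,J}$ and fix $t>0$. By Lemma \ref{moment} and \eqref{sizes}, $2U_0\le KN$ except with probability $C/K^2$. By Proposition \ref{sandwich}(ii) and stationarity, for all $y$,
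\[
\limsup_N\mu_{\ga,J}(\ell^+/N>y)\le P(X^K_t\ge y)+C/K^2 .
\]
Proposition \ref{sandwich}(i) with $d=x$ gives
\[
\liminf_N\mu_{\ga,J}(\ell^-/N>y)\ge P(X^x_t>y+x).
\]
Let $t\to\infty$, then $K\to\infty$ and $x\to0$. Since $\ell^-\le\ell^+$, both variables converge in law to $X_\infty$, and their difference tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(b)}]
Take $N=\ga/(4\delta)$ and $T=N^2/\ga$. Since $\delta\le C\ga^3$, we have $N\to\infty$ and $\ga\ge cN^{-1/2}$. Moreover \eqref{scal} holds with $\sigma=\beta=1$ and $\kappa=4g$. The result follows from Proposition \ref{statlim} and \eqref{sizes}, and the means converge by Lemma \ref{moment}.
\end{proof}

For part (a) put $N=\ell^*$. By \eqref{lstar},
\begin{equation}\label{Nbounds}
1/J\le N\le1/\delta .
\end{equation}
As $\ga^3/\delta\to0$ and $\delta\to0$, we have $J\to0$ and $N\to\infty$. Let $\phi$ be the even function with $\phi'=1-2\bar\rho$ and $\phi(x)=|x|$ for $|x|\ge N/2$. The statement about the density is equivalent to $\sup_x|\tilde\xi(x)-\phi(x)|=o(N)$ in probability. Passing to subsequences, we may assume that $\ga\ge N^{-0.95}$ along the whole sequence, or that $\ga\le N^{-0.95}$.

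\begin{proof}[Proof of Theorem \ref{t2}{\rm(a)} when $\ga\ge N^{-0.95}$]
Here $\ga/\delta\ge\ga N\to\infty$, so \eqref{lstar} gives $N\sim\pi/\sqrt{\ga\delta}$. With $T=\ga N^3$, \eqref{scal} holds with $\sigma=0$, $\kappa=1$ and $\beta=4\pi^2$. By Proposition \ref{statlim}, $\ell^\pm/N\to1$ in probability. Lemma \ref{moment} then gives $\ell/N\to1$ in $L^1$.

The interface $\tilde\xi$ lies between $\max\{|x|,\ell^-/2\}$ and $\max\{|x|,\ell^+/2\}$. By \eqref{fbp}, for each $\alpha>0$ the part of $(-N/2,N/2)$ where $|\bar\rho-\frac12|>\alpha$ has length at most $1/(\ga\alpha^2)=o(N)$. So $\phi$ is also within $o(N)$ of $\max\{|x|,N/2\}$.
\end{proof}

\section{Small fields}\label{s6}

It remains to prove Theorem \ref{t2}(a) when $\ga\le N^{-0.95}$. The profile need not be flat now, and we use as barriers the solutions of \eqref{fbp} with slightly different currents.

By \eqref{Nbounds}, $N^{-1}\le J\le N^{-0.95}$ for large $N$. Restricting the integral \eqref{lstar} to $|\rho-\frac12|\le\frac12\sqrt{\delta/J}$ gives $N\ge(4\delta J)^{-1/2}$. Hence $\delta\ge\frac14N^{-1.05}$. In this section we set $\tau=N^{1.8}$ and $r=N^{0.92}$, so that
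\begin{equation}\label{small}
N^{0.8}\le J\tau\le N^{0.85},\qquad \delta\tau\ge\tfrac14N^{0.75},\qquad J^2\tau\le1,\qquad \ga\sqrt\tau\le1 .
\end{equation}

\paragraph{The traveling waves.}
Fix $\alpha\in(0,\frac12)$. Let $J^\pm=J\mp\alpha\delta$ and $N^\pm=\ell^*(J^\pm)$, and let $\phi^\pm$ be defined as $\phi$, with current $J^\pm$. These functions are $C^1$ and convex, and
\begin{equation}\label{wave}
(\phi^\pm)''+\frac\ga2\big(1-((\phi^\pm)')^2\big)=2J^\pm\,\mathbf 1\{|x|<N^\pm/2\}.
\end{equation}
The integrand in \eqref{lstar} changes by a factor $1+O(\alpha)$ when $J$ is replaced by $J^\pm$. So does the point $x(p)$ at which the slope equals $p$. Since $\phi(x)-|x|=\int_0^1(x(p)-|x|)_+\,dp$,
\begin{equation}\label{close}
|N^\pm-N|+\sup_x|\phi^\pm(x)-\phi(x)|\le C\alpha N .
\end{equation}

\begin{lemma}\label{waves}
Let $\xi^0_t$ be the exclusion evolution of an interface $\xi_0$ with finitely many corners, and let $G\in\mathbb R$. W.o.p.:

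{\rm(i)} if $\xi_0\le\phi^++G$, then $\xi^0_\tau\le\phi^++G+2J^+\tau+N^{1/2}$ on $\Z$;

{\rm(ii)} if $\xi_0\ge\phi^--G$, then $\xi^0_\tau(x)\ge\phi^-(x)-G+2J^-\tau-N^{1/2}$ for $|x|\le N^-/2-r$.
\end{lemma}

\begin{proof}
We use G\"artner's transform \cite{Ga}. Write $q=e^{-2\lambda}$. For $\ga=0$ all formulas are to be read as their limits as $\lambda\to0$. Checking the three possible local shapes shows that the drift of $Z=e^{-\lambda\xi^0}$ is
\[
\mathcal AZ(x)=\sqrt q\,\big(Z(x+1)+Z(x-1)\big)-(1+q)Z(x).
\]
Let $p_s(x,y)$ be the kernel of $e^{s\mathcal A}$, which is a constant multiple of a symmetric random walk kernel. For a $1$-Lipschitz function $\psi$ define
\[
\mathcal T_s\psi(x)=-\frac1\lambda\log\sum_yp_s(x,y)e^{-\lambda\psi(y)} .
\]
The map $\mathcal T_s$ preserves order and commutes with constants. Let $\pi^\psi_s(x,\cdot)$ be the probability proportional to $p_s(x,\cdot)e^{-\lambda\psi}$. For $s\le\tau$ we have $\lambda\sqrt s\le C$, so $\pi^\psi_s(x,y)$ is at most $Ce^{\lambda|x-y|}$ times the random walk kernel. Therefore
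\begin{equation}\label{pi}
\max_y\pi_s^\psi(x,y)\le\frac C{\sqrt{1+s}},\qquad \sum_{|y-x|\ge r-1}\pi^\psi_s(x,y)\le Ce^{-r/\sqrt\tau}.
\end{equation}

Fix $x$ and put $m_t=\mathcal T_{\tau-t}\xi^0_t(x)$. Then $e^{-\lambda m_t}$ is a martingale, and an arrow at $y$ changes it by a relative amount $O(\lambda\pi(y))$, where $\pi=\pi^{\xi^0_t}_{\tau-t}(x,\cdot)$. So $m_t$ has bounded jumps, drift $O(\lambda\sum_y\pi(y)^2)$, and a bracket growing at rate $O(\sum_y\pi(y)^2)$. By \eqref{pi} its total drift is $O(1)$ and its total bracket is $O(\sqrt\tau)=O(N^{0.9})$. Bernstein's inequality for martingales gives, w.o.p.,
\begin{equation}\label{conc}
|\xi^0_\tau(x)-\mathcal T_\tau\xi_0(x)|\le\tfrac12N^{1/2}.
\end{equation}

Next let $\mathcal H\psi=-\lambda^{-1}e^{\lambda\psi}\mathcal Ae^{-\lambda\psi}$. Differentiating in $s$ we find
\[
\mathcal T_\tau\psi(x)-\psi(x)=\int_0^\tau\sum_y\pi^\psi_s(x,y)\,\mathcal H\psi(y)\,ds .
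\]
For $\psi=\phi^\pm$ we have $|\psi''|\le CJ$ and $\lambda\le CJ$. A Taylor expansion and \eqref{wave} give
\begin{align*}
\mathcal H\psi(y)&=\psi(y+1)+\psi(y-1)-2\psi(y)+\tfrac\ga2\big(1-\psi'(y)^2\big)+O(J^2)\\
&=2J^\pm\int_{-1}^1(1-|z|)\,\mathbf 1\{|y+z|<N^\pm/2\}\,dz+O(J^2).
\end{align*}
Hence $\mathcal T_\tau\phi^+\le\phi^++2J^+\tau+C$ everywhere. By \eqref{pi}, also $\mathcal T_\tau\phi^-\ge\phi^-+2J^-\tau-C$ for $|x|\le N^-/2-r$. Together with \eqref{conc} this proves (ii), and (i) for $|x|\le2N$. For larger $|x|$, (i) follows from the Lipschitz property, since there $\phi^+(x)=|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(a)} when $\ga\le N^{-0.95}$]
We first need a rough bound. Let $\ga'=\ga+\delta$ and $J'=\ga'/4+\ga'^3$. For large $N$ we have $\ga'^3\le3\delta/4$, that is, $J'\le J$. The parameters $(\ga',J')$ fall under Theorem \ref{t2}(b), with length scale $1/(4\ga'^2)\le CN^{2.1}$. By Lemmas \ref{mono} and \ref{moment},
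\begin{equation}\label{rough}
\mu_{\ga,J}[\ell^2]\le N^5 .
\end{equation}

Define $G^+_t=\sup_x(\tilde\xi_t-\phi^+)$ and $G^-_t=\sup_x(\phi^--\tilde\xi_t)$. Note that $G^+\le U\le\ell$ and $G^-\le N$. By \eqref{small}, w.o.p.
\begin{equation}\label{cone2}
|V_t(x)-|x|-2Jt|\le N^{1/2}\qquad\text{for all $x$ and all }t\le2\tau .
\end{equation}
In particular $|M_t|$ and $|S_t-2Jt|$ are at most $N^{1/2}$.

The interface $\xi_\tau$ lies below the exclusion evolution of $\max\{\xi_0,V_\tau\}$, and this initial interface lies below $\phi^++\max\{G_0^+,3J\tau\}$. Apply Lemma \ref{waves}(i) and pass to the frame of the new vertex. Since $N^{1/2}=o(\delta\tau)$, w.o.p.
\[
G^+_\tau\le\max\{G^+_0,3J\tau\}-\alpha\delta\tau .
\]
On the other hand, $\xi_\tau$ lies above both $V_\tau$ and the exclusion evolution of $\xi_0$. For $|x|\le N^-/2-r$ we use Lemma \ref{waves}(ii). For the remaining $x$ we use \eqref{cone2} and $\phi^-(x)\le|x|+2r$. Thus w.o.p.
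\[
G^-_\tau\le\max\{G^-_0-\alpha\delta\tau,\;3r\}.
\]

Start the process from $\mu_{\ga,J}$ and fix $k\ge1$. By \eqref{rough}, $G^\pm_0\le N^k$ except with probability $N^{5-2k}$. Iterate the last two inequalities $\lceil N^k\rceil$ times and use stationarity. As $k$ is arbitrary, under $\mu_{\ga,J}$ we have w.o.p.
\begin{equation}\label{squeeze}
\phi^--3r\le\tilde\xi\le\phi^++3J\tau .
\end{equation}
With \eqref{close}, and $\alpha$ arbitrary, this proves the statement about the density.

It remains to locate the boundaries. By \eqref{wave}, $(\phi^-)''\ge2\delta$ in $(-N^-/2,N^-/2)$. So for $|x|\le N^-/2-\alpha N$ we have
\[
\phi^-(x)-|x|\ge\delta\alpha^2N^2>3r .
\]
At these points \eqref{squeeze} gives $\tilde\xi(x)>|x|$, whence $\ell\ge N-C\alpha N$. Conversely, \eqref{squeeze} and \eqref{cone2} give $\xi_0(x)\le V_{2\tau}(x)$ for $|x|\ge N^+/2$. By Lemma \ref{bdry}, w.o.p.\ $\ell_{2\tau}\le N^++C\ga\tau+r$. By stationarity, $|\ell/N-1|\le C\alpha$ w.o.p.\ under $\mu_{\ga,J}$. In view of \eqref{rough}, $\ell/N\to1$ in $L^1$.
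\end{proof}

\section{Conclusions}\label{s7}

We have described the stationary state of the exclusion process with free boundaries for every value of the field. It exists exactly when the imposed current exceeds the maximal current $\ga/4$ of the infinite system (Theorem \ref{t1}). If the excess $\delta$ is small but much larger than $\ga^3$, the invariant measure concentrates on the solution of the free boundary problem \eqref{fbp} (Theorem \ref{t2}(a)). Otherwise the density between the boundaries is $1/2$ and the size has the nondegenerate limit law \eqref{gig} (Theorem \ref{t2}(b)). The crossover takes place at $\ga\asymp\ell^{-1/2}$, which is the scaling of the KPZ equation.

The exponent $5/2$ comes from the correction $3\ga/(8n)$ to the current of a system of fixed size (Theorem \ref{t3}). The same correction decides the critical case, since a Bessel process of dimension larger than $2$ is transient.

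Our proof uses that the two killing rates are equal, so that the barriers can be kept at rest during each block. With different rates the barriers would have to move at constant speed, and we do not know the analogue of Proposition \ref{stat} for them. We expect that the dimension $5/2$ persists in that case and for other lattice gases in the KPZ class, but we have not proved it.

\end{document}
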